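\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ww}{\mathcal{W}}

\title{Pentagon-free graphs with no $K_t$ minor are $o(t)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Kawarabayashi showed that triangle-free graphs with no $K_t$ minor can have chromatic number
greater than $t/2$. We prove that the triangle is the only cycle that behaves in this way: for every $\ell\ge 4$,
graphs with no $K_t$ minor and no cycle of length $\ell$ have chromatic number $o(t)$. The cycle can be replaced by any
triangle-free graph that is one edge away from being bipartite. For long cycles we obtain the bound $t^{O(1/\ell)}$,
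which is optimal up to the constant in the exponent.
\end{abstract}

Graphs with no $K_t$ minor have chromatic number $O(t)$. This was recently proved by Norin and Steiner~\cite{ns},
and the bound $30t$ is now known~\cite{thirty}, while Hadwiger's conjectured bound $t-1$ has been disproved~\cite{openai}.
Excluding a subgraph as well can change the order of magnitude. Call a graph \emph{$F$-free} if it has no subgraph isomorphic to $F$.
K\"uhn and Osthus~\cite{ko03,ko05} proved that if $F$ is bipartite, then $F$-free graphs with no $K_t$ minor have chromatic number
$O(t^{1-\varepsilon})$ for some $\varepsilon>0$. They do so by bounding the average degree. This is not possible for any other $F$,
as the graphs $K_{t-2,n}$ show. For non-bipartite $F$, sublinear bounds are known for the ratio of the number of vertices to
the independence number~\cite{dy,bfs}, and for the chromatic number of triangle-free graphs of maximum degree at most
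$\exp(t^{1-\varepsilon})$~\cite{bfssz}.

For the chromatic number in general, there is an obstruction. Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} constructed triangle-free graphs
of tree-width at most $t-2$, and hence with no $K_t$ minor, whose chromatic number is $\lceil (t+1)/2\rceil$. So the linear bound, first
obtained for graphs of bounded clique number by Delcourt and Postle~\cite{dp}, has the right order whenever $F$ contains a triangle.
To our knowledge, no sublinear bound was known for any fixed non-bipartite $F$, even for graphs of tree-width $t$.
(Graphs of tree-width $t$ are $3$-colorable when their odd girth is large enough in terms of $t$; see~\cite{kkss}.)

We show that the obstruction disappears as soon as the triangle is replaced by a pentagon.

\begin{theorem}\label{thm-main}
Let $F$ be a triangle-free graph that can be made bipartite by deleting at most one edge. There exists $\varepsilon>0$ such that
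the following holds for all $F$-free graphs $G$ with no $K_t$ minor.
\begin{itemize}
\item[(a)] $\chi(G)=O\bigl(t\exp(-\varepsilon\sqrt{\log t})\bigr)$.
\item[(b)] If $F$ contains no cycle of length $5$, then $\chi(G)=O(t^{1-\varepsilon})$.
\end{itemize}
\end{theorem}

Thus, for a graph $F$ that is at most one edge away from being bipartite, excluding $F$ makes the chromatic number sublinear
\emph{if and only if} $F$ is triangle-free. In particular, this happens for every cycle except the triangle, and the corresponding
classes satisfy Hadwiger's inequality for large $t$ with a margin that tends to infinity.
For long cycles, a different argument gives much more.

\begin{theorem}\label{thm-long}
There exists an absolute constant $c$ such that for every fixed $\ell\ge 3$, graphs with no $K_t$ minor and no cycle of length $\ell$
have chromatic number $O(t^{c/\ell})$.
\end{theorem}

Erd\H{o}s~\cite{erdos} constructed graphs with fewer than $t$ vertices, girth greater than $\ell$, and chromatic number $t^{\Omega(1/\ell)}$.
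Hence the exponent in Theorem~\ref{thm-long} is optimal up to the value of $c$. For even $\ell$ the theorem can be obtained from bounds on the average degree;
the new case is that of odd $\ell$.

Dvo\v{r}\'ak and Kawarabayashi asked for the maximum chromatic number of graphs of given tree-width and girth. Our tools show that
once $4$-cycles are excluded, a large graph of tree-width $t$ can do little more than one of its bags.
Let $\chi_g(n)$ be the maximum chromatic number of an $n$-vertex graph of girth at least $g$.

\begin{theorem}\label{thm-girth}
For all $g\ge 5$ and $t\ge 2$, the maximum chromatic number of a graph of tree-width at most $t$ and girth at least $g$ lies between
$\chi_g(t+1)$ and $O(\log t)\cdot\chi_g(t+1)$, where the implicit constant is absolute.
\end{theorem}

Up to the logarithmic factor, their question is therefore equivalent to the classical Ramsey problem of estimating $\chi_g(n)$,
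which we do not solve. We also do not know whether the weaker bound in Theorem~\ref{thm-main}(a) reflects the truth,
or how far the assumption on $F$ can be relaxed.

\begin{problem}
Is there $\varepsilon>0$ such that $C_5$-free graphs of tree-width $t$ have chromatic number $O(t^{1-\varepsilon})$?
\end{problem}

\begin{problem}
For which graphs $F$ do $F$-free graphs with no $K_t$ minor have chromatic number $o(t)$?
\end{problem}

As in~\cite{dk}, we color a tree decomposition from the root, so that each branch is colored on-line. The danger is a vertex whose
earlier neighbors carry all the colors. In a set of this kind, small subsets have many common neighbors. We prepare a few independent
sets in advance so that a large part of any such set is covered by them, and we use this to keep the number of its colors small.
Throughout, implicit constants may depend on the excluded subgraph, unless we say otherwise.

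\section{Minors, tree-width, and adhesion}

All tree decompositions $(T,\beta)$ are rooted. For nodes $x,y$ of $T$, we write $x\le y$ if $x$ lies on the path from the root to $y$;
in that case $[x,y]$ is the set of nodes on the path from $x$ to $y$, and we call it an \emph{interval}. Words such as ``before'' and ``earliest'' refer to this order.
A vertex $v$ is \emph{born} at the earliest node $\tau(v)$ whose bag contains it. The \emph{adhesion set} $\sigma(z)$ consists of the
vertices of $\beta(z)$ born before $z$. We use the following standard facts. The ends of an edge are born at comparable nodes. If $u$ is born before $x$,
and $u$ belongs to $\beta(z)$ or has a neighbor born at $z$ for some $z\ge x$, then $u\in\sigma(x)$. If $x\le y\le z$, then every path from $\beta(z)$ to $\beta(x)$
meets $\beta(y)$.

The first lemma is the theorem of DeVos et al.~\cite{devos}, with the polynomial bound that is now available.

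\begin{lemma}\label{lemma-two}
The vertex set of every graph with no $K_t$ minor can be partitioned into two parts, each inducing a subgraph of tree-width $t^{O(1)}$.
The implicit constant is absolute.
\end{lemma}
\begin{proof}
We may assume that $t\ge 5$. Gorsky, Seweryn, and Wiederrecht~\cite{gsw} proved that, for some $q=t^{O(1)}$, the graph is obtained by clique-sums from graphs of the
following form: after deleting at most $q$ vertices, the graph embeds in a surface of Euler genus at most $q$, up to at most $q$ vortices of width at most $q$.
Dujmovi\'c, Morin, and Wood~\cite{dmw} proved that such an embedded graph with vortices has layered tree-width $O(q^2)$. In particular, its
vertices split into layers of tree-width $O(q^2)$, with each edge lying within a layer or between consecutive layers.
Using the parity of the layers, each summand has a partition into two parts of tree-width $O(q^2)$. Its cliques thus have size $O(q^2)$.

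Attach the summands one at a time, and let each vertex keep the part it has in the first summand containing it.
This alters the partition of each summand only on one clique. Hence each part induces a subgraph of a clique-sum of graphs of tree-width $O(q^2)$.
\end{proof}

Next, we reduce the size of the adhesion sets to $t$. We use a hierarchy in the spirit of the quasi-tree-partitions of Liu and Wood~\cite{lw}.
Fix a graph $H$ and its tree decomposition $(T,\beta)$ with bags of size at most $p$. For $C\subseteq V(H)$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$.
A \emph{region} is a non-empty set $C$ such that $H[C]$ is connected and $N(C)$ is contained in the union of two bags.

\begin{lemma}\label{lemma-core}
For every region $C$ and every set $Z$ of nodes, there is a non-empty set $D\subseteq C$ of size at most $2p(|Z|+3)$ such that
$C\cap\beta(z)\subseteq D$ for all $z\in Z$, and the vertex set of each component of $H[C\setminus D]$ is a region.
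\end{lemma}
\begin{proof}
Add to $Z$ two nodes whose bags cover $N(C)$ and one node whose bag meets $C$. Close the resulting set under taking the latest common ancestor of two nodes.
This gives a set $Z'$ of at most $2(|Z|+3)$ nodes such that each component of $T-Z'$ has at most two neighbors in $Z'$.
Let $B$ be the union of the bags of $Z'$, and let $D=C\cap B$. A component $C'$ of $H[C\setminus D]$ is a component of $H-B$. So all bags meeting $C'$ belong to
one component of $T-Z'$, and $N(C')$ is covered by the bags of its at most two neighbors in $Z'$.
\end{proof}

Given a rule that chooses $Z$ for each region, we obtain a \emph{hierarchy} as follows. The components of $H$ are the regions of generation $0$.
A region $C$ of generation $i$ has a \emph{core} $D(C)$ given by Lemma~\ref{lemma-core}, and its \emph{children}, of generation $i+1$, are the components of $H[C\setminus D(C)]$.
The cores partition $V(H)$, and the generation of a vertex is that of its core. If $C^-$ is the parent of $C$, then
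\begin{equation}\label{eq-parent}
N(C)\subseteq D(C^-)\cup N(C^-).
\end{equation}
For $v\in D(C)$, the neighbors of $v$ of the same generation lie in $D(C)$, and those of earlier generations lie in $N(C)$.

Fix a positive integer $f$. A set of vertices of a graph $G$ is \emph{popular} if it has at least $f$ common neighbors in $G$.
Subsets of popular sets are popular. The next proof uses the Helly property of subtrees as in~\cite{rs,isw}.

\begin{lemma}\label{lemma-structure}
Let $G$ be a graph with no $K_t$ minor. Then $V(G)$ can be partitioned into four parts, each inducing a subgraph with a tree decomposition such that
\begin{itemize}
\item[(i)] every adhesion set has size at most $t$,
\item[(ii)] every bag has size $t^{O(1)}$, the constant depending on $f$, and
\item[(iii)] for every vertex $v$, every non-empty set of at most $2f$ neighbors of $v$ born before $\tau(v)$ is popular in $G$.
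\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be one of the two subgraphs given by Lemma~\ref{lemma-two}, with a tree decomposition $(T,\beta)$ whose bags have size at most $p=t^{O(1)}$.
It suffices to split $H$ into two suitable parts. Let $q=\binom{t}{2}$. The \emph{trace} of a connected set of vertices is the subtree of $T$ formed by
the nodes whose bags meet it.

Consider a region $C$. For distinct $u,v\in N(C)$, take the traces of all connected subsets of $C$ adjacent to both $u$ and $v$.
Call the pair $uv$ \emph{rich} if $q$ of these traces are pairwise disjoint. If it is not rich, then fewer than $q$ nodes meet all of the traces, and we put these nodes into $Z$.
Furthermore, for each non-empty unpopular subset of $N(C)$ of size at most $2f$, and each of its fewer than $f$ common neighbors in $C$, we put into $Z$ a node whose bag contains this neighbor.
Since $|N(C)|\le 2p$, we have $|Z|=t^{O(1)}$. Consider the hierarchy given by this rule.

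We claim that $|N(C)\cap N(C^-)|<t$ for every region $C$ with a parent. The set $C$ avoids $D(C^-)$, so all pairs in $N(C)\cap N(C^-)$ are rich with respect to $C^-$.
Suppose that this set contains $t$ vertices. Fix $q$ disjoint traces for each of their $q$ pairs. Among all these traces, select one whose earliest node is farthest from the root.
Any of the traces that meets it contains that node, so it meets at most one trace of each other pair. Discard these traces and all the traces of the selected pair, and repeat.
We obtain pairwise disjoint traces, one for each pair. The corresponding connected sets give a $K_t$ minor, a contradiction.

Let $V'$ be the set of vertices of even generation, or the set of those of odd generation. We define a tree decomposition of $H[V']$. Its nodes are the regions
of the corresponding parity, each attached to its grandparent, and a root with an empty bag, to which the regions without a grandparent are attached.
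The bag of $C$ is $D(C)\cup(N(C)\cap V')$. By~\eqref{eq-parent} and parity, $N(C)\cap V'\subseteq N(C)\cap N(C^-)$. A second application of~\eqref{eq-parent} shows that
this set lies in the bag of the grandparent of $C$. (It is empty in generations $0$ and $1$.) Hence we have a tree decomposition in which the vertices born at $C$
are those of $D(C)$, and (i) and (ii) hold. If $v\in D(C)$, then the neighbors of $v$ born earlier lie in $N(C^-)$. Since $v\in C^-\setminus D(C^-)$, the choice of $Z$ for $C^-$ gives (iii).
\end{proof}

\section{Checkpoints and guards}\label{sec-guards}

In this section and the next, $F$ is as in Theorem~\ref{thm-main} and $G$ is an $F$-free graph with no $K_t$ minor, where $t$ is sufficiently large.
If $F$ is bipartite, we replace it by its disjoint union with a $7$-cycle. We can thus assume that $F$ has an edge $u_0v_0$ such that $F-u_0v_0$ has a bipartition $(F_1,F_2)$
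with $u_0,v_0\in F_1$. Let $f=|V(F)|$; note that $f\ge 5$. Popularity always refers to this $f$ and to the graph $G$.

\begin{lemma}\label{lemma-embed}
Let $uv\in E(G)$, and let $Q$ and $Q'$ be sets of $f$ vertices of $G-\{u,v\}$ such that $Q\cup\{u\}$ and $Q'\cup\{v\}$ are popular. Then $Q\neq Q'$.
If $F$ has no $5$-cycle and $Q\cap Q'=\emptyset$, then $Q\cup Q'$ is not popular.
\end{lemma}
\begin{proof}
Suppose otherwise. Map $u_0$ to $u$ and $v_0$ to $v$. If $Q=Q'$, map the rest of $F_1$ injectively into $Q$. In the other case, map into $Q'$ the remaining vertices of $F_1$ that share
a neighbor in $F_2$ with $v_0$, and map the others into $Q$, again injectively. No vertex of $F_2$ is adjacent to both $u_0$ and $v_0$, since $F$ is triangle-free.
In the second case, no vertex of $F_2$ adjacent to $u_0$ has a neighbor mapped into $Q'$, since $F$ has no $5$-cycle. So the neighborhood of each vertex of $F_2$ is mapped into
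one of the popular sets $Q\cup\{u\}$, $Q'\cup\{v\}$, and $Q\cup Q'$. We can now embed $F_2$ greedily, and we obtain a copy of $F$ in $G$.
\end{proof}

Fix one of the four subgraphs $H$ given by Lemma~\ref{lemma-structure}, together with its decomposition $(T,\beta)$. Let $k$ be an integer with
\[
\log^2 t\le k\le t^{1/(4f)},\qquad\text{and let}\qquad m=\lceil t/k\rceil .
\]
Note that $m\ge k^{3f}$. Our aim is to color $H$ using not many more than $m$ colors.

A set of vertices of $H$ is \emph{spread} if at most $m$ of them are born at any one node. We start by choosing for each node $z$ a small set $A(z)$ of
\emph{checkpoints} that divides every spread subset of $\sigma(z)$ into short pieces.

\begin{lemma}\label{lemma-check}
There exist sets $A(z)\subseteq\{x:x\le z\}$ for $z\in V(T)$ such that
\begin{itemize}
\item[(i)] $z\in A(z)$ and $|A(z)|\le 2k+1$,
\item[(ii)] if $x\in A(z)$ and $x\le y\le z$, then $x\in A(y)$, and
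\item[(iii)] if $U\subseteq\sigma(z)$ is spread and $a$ is an integer with $0\le a\le |U|-3m$, then some $x\in A(z)$ satisfies $a\le|U\cap\sigma(x)|<a+3m$.
\end{itemize}
\end{lemma}
\begin{proof}
Call an interval $[x,y]$ with $y\le z$ \emph{$z$-heavy} if at least $m$ vertices of $\sigma(z)$ are born at nodes of $[x,y]\setminus\{y\}$.
We define the sets from the root so that $A(z)$ meets every $z$-heavy interval. For the root $z$, let $A(z)=\{z\}$. Suppose that $z$ has a parent $z'$.
Each $z$-heavy interval avoiding $z$ is $z'$-heavy, and so it meets $A(z')$. Let $A(z)$ consist of $z$ and of an inclusion-minimal subset $\{x_1<\dots<x_n\}$ of $A(z')$ that meets all these intervals.
This gives (ii). By minimality, for each $i$ there is a $z$-heavy interval that contains $x_i$ and no other $x_j$. The intervals for odd $i$ are pairwise disjoint.
Hence $nm/2\le|\sigma(z)|\le t$, and (i) follows.

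For (iii), list $U$ as $u_1,u_2,\ldots$ in the order of birth. As $U$ is spread, the interval $[\tau(u_{a+m}),\tau(u_{a+3m})]$ is $z$-heavy, so it contains some $x\in A(z)$.
The set $U\cap\sigma(x)$ consists of the vertices of $U$ born before $x$. There are at least $a$ of them, and fewer than $a+3m$.
\end{proof}

A set $U$ of vertices is \emph{tight} if for each $u\in U$, there are at most $k^{-7f}t^{2f-1}$ tuples in $U^{2f-1}$ whose entries together with $u$ form an unpopular set.
Subsets of tight sets are tight. The definition has the following consequence.
\begin{itemize}
\item[$(*)$] Let $U$ be tight, let $u\in U$, and let $X\subseteq U$ have size at least $t/k^2$. Then $u$ together with at most $2f-1$ independent uniformly random elements of $X$ forms an
unpopular set with probability at most $k^{-3f}$.
\end{itemize}
An \emph{$(L,P)$-guard system} assigns to each node $x$ a family $\Ii(x)$ of at most $P$ independent sets of $G$, so that the following holds.
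For every node $z$ and every tight spread set $U\subseteq\sigma(z)$ of size $Lm$, there exist $x\in A(z)$ and $I\in\Ii(x)$ such that
\[
|(U\cap I)\setminus\sigma(x)|>m.
\]
That is, a set prepared at a checkpoint catches more than $m$ of the vertices of $U$ born from that checkpoint on.

Let us first deal with the easier case. The packing below resembles the witness sets in Kierstead's on-line algorithm for graphs without cycles of lengths $3$ and $5$~\cite{kierstead}.

\begin{lemma}\label{lemma-guard7}
If $F$ has no $5$-cycle, then there exists a $(6,k)$-guard system.
\end{lemma}
\begin{proof}
For each node $x$, choose a maximal family $\Ww(x)$ of pairwise disjoint tight subsets of $\sigma(x)$ of size $m$. It has at most $k$ members.
For $W\in\Ww(x)$, let $I_W$ be the set of vertices $v\notin W$ such that $v$ together with $f$ independent uniformly random elements of $W$ forms a popular set with probability at least $k^{-f}/2$.
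Let $\Ii(x)=\{I_W:W\in\Ww(x)\}$.

Suppose that $u,v\in I_W$ are adjacent. Choose $2f$ independent random elements of $W$. Let $Q$ be the set of the first $f$ of them and $Q'$ the set of the last $f$.
With probability at least $k^{-2f}/4$, both $Q\cup\{u\}$ and $Q'\cup\{v\}$ are popular. The probability that some element repeats is at most $2f^2/m\le 2f^2k^{-3f}$.
By $(*)$, the probability that $Q\cup Q'$ is unpopular is at most $k^{-3f}$. As $k$ is large, some outcome contradicts Lemma~\ref{lemma-embed}. Hence $I_W$ is independent.

Let $U\subseteq\sigma(z)$ be tight and spread, with $|U|=6m$. Choose $x\in A(z)$ with $2m\le|U\cap\sigma(x)|<5m$.
By maximality, fewer than $m$ vertices of $U\cap\sigma(x)$ lie outside the members of $\Ww(x)$. So some $W\in\Ww(x)$ satisfies $|U\cap W|>m/k\ge t/k^2$.
Random $f$ elements of $W$ all lie in $U\cap W$ with probability at least $k^{-f}$. Applying $(*)$ with $X=U\cap W$, we see that $I_W$ contains every vertex of $U\setminus\sigma(x)$.
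There are more than $m$ such vertices.
\end{proof}

When $F$ may contain a $5$-cycle, a small fraction of $W$ is no longer enough to guarantee independence, and we need a majority.
To get it, we repeatedly halve $W$, much as in Littlestone's halving algorithm~\cite{littlestone}. The number of ways to do so is controlled by the following
sampling lemma, a variant of the margin bound of Schapire et al.~\cite{sfbl}.

\begin{lemma}\label{lemma-sample}
Let $k\ge 5$ be an integer, let $W$ and $Y\neq\emptyset$ be finite sets, and let $M(y)$ be a set for each $y\in Y$. There exists $R\subseteq Y$ of size $O(k^6\log(|W|+2))$
with the following property. If $X\subseteq W$ and at least $|Y|/k$ elements $y\in Y$ satisfy $|X\setminus M(y)|\le k^{-5}|X|$, then some $y\in R$ satisfies $|X\setminus M(y)|\le 2|X|/k$.
\end{lemma}
\begin{proof}
Let $n=12k^2$. For $S\subseteq W$, let $Y_S=\{y\in Y:S\subseteq M(y)\}$ and $\alpha(S)=|Y_S|/|Y|$. Take $\lceil n^3\ln(|W|+2)\rceil$ independent uniform samples from $Y$,
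and let $\alpha'(S)$ be the fraction of the samples that lie in $Y_S$. By Hoeffding's inequality, $|\alpha(S)-\alpha'(S)|>1/n$ has probability at most $2(|W|+2)^{-2n}$.
So we can fix samples such that $|\alpha(S)-\alpha'(S)|\le 1/n$ for all $S$ of size at most $n$. Let $R$ be the set of the samples.

Consider a non-empty set $X$ as in the statement, and let $B$ be the set of those $y\in Y$ with $|X\setminus M(y)|\le k^{-5}|X|$. Let $X'$ consist of the elements of $X$ that lie outside $M(y)$
for at most $k^{-4}|B|$ elements $y\in B$. By double counting, $|X\setminus X'|\le|X|/k$. Start with $S=\emptyset$, and as long as some $x\in X'$ satisfies
$\alpha(S\cup\{x\})<\alpha(S)-1/n$, add it to $S$. The process ends with $|S|<n$. Therefore $|Y_S|\ge(1-nk^{-4})|B|\ge|B|/2$, so $\alpha(S)\ge 1/(2k)$ and $\alpha'(S)\ge 1/(4k)$.
For each $x\in X'$, we have
\[
\alpha'(S)-\alpha'(S\cup\{x\})\le 3/n\le\alpha'(S)/k.
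\]
Averaging over the samples in $Y_S$, we find one with $|X'\setminus M(y)|\le|X|/k$.
\end{proof}

\begin{lemma}\label{lemma-guard5}
There exists an $(L,P)$-guard system with $L=O(\log k)$ and $P=k^{O(\log k)}$.
\end{lemma}
\begin{proof}
For a vertex $v$, let $M(v)$ be the set of $f$-tuples of distinct vertices of $G-v$ whose entries together with $v$ form a popular set.
By Lemma~\ref{lemma-embed}, adjacent vertices have disjoint sets $M(\cdot)$. Hence for every set $W$ of $f$-tuples, the set
\[
I_W=\{v:|W\cap M(v)|>|W|/2\}
\]
is independent.

Let $h=\lceil f\log_2k\rceil+3$ and $L=5h+4$. We define families $\Ww_d(x)$ for $0\le d\le h$ and $x\in V(T)$. Let $\Ww_0(x)$ have the single member $\sigma(x)^f$.
For $d\ge 1$, consider each $x'\in A(x)\setminus\{x\}$ and each $W\in\Ww_{d-1}(x')$ such that $Y=\sigma(x)\setminus I_W$ is non-empty. Apply Lemma~\ref{lemma-sample} to $W$ and $Y$,
and put $W\cap M(y)$ into $\Ww_d(x)$ for every $y$ in the resulting set $R$. Since $y\notin I_W$, induction shows that the members of $\Ww_d(x)$ have size at most $t^f/2^d$.
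Since $k\ge\log^2t$, we have $|R|\le k^7$, and thus $|\Ww_d(x)|\le(2k^8)^d$. Let $\Ii(x)$ consist of the sets $I_W$ for $W\in\Ww_0(x)\cup\dots\cup\Ww_h(x)$. This family has size $k^{O(\log k)}$.

Suppose that a tight spread set $U\subseteq\sigma(z)$ of size $Lm$ violates the definition of a guard system. By Lemma~\ref{lemma-check}(iii), there are $x_0,\ldots,x_h\in A(z)$ with
\[
(5d+1)m\le|U\cap\sigma(x_d)|<(5d+4)m\qquad\text{for }0\le d\le h.
\]
Thus $x_0<\dots<x_h$, and for each $d\ge1$, more than $2m$ vertices of $U$ lie in $\sigma(x_d)\setminus\sigma(x_{d-1})$. Fix $m$ vertices of $U\cap\sigma(x_0)$, and let $X$ be the set of
$f$-tuples of distinct vertices among them. Then $|X|\ge m^f/2$, and $(*)$ gives
\begin{equation}\label{eq-miss}
|X\setminus M(y)|\le k^{-3f}m^f\qquad\text{for all }y\in U\setminus\sigma(x_0).
\end{equation}

We claim that for each $d\le h$, some $W_d\in\Ww_d(x_d)$ satisfies $|X\cap W_d|\ge(1-2/k)^d|X|$. As $k\ge 4h$, this lower bound is at least $m^f/4$.
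We can take $W_0=\sigma(x_0)^f$. Suppose that $W=W_{d-1}$ has been found. By the choice of $U$, at most $m$ vertices of $U\setminus\sigma(x_{d-1})$ belong to $I_W$.
Hence $Y=\sigma(x_d)\setminus I_W$ contains more than $m\ge|Y|/k$ vertices of $U\setminus\sigma(x_0)$. By~\eqref{eq-miss}, each such vertex $y$ satisfies
$|(X\cap W)\setminus M(y)|\le k^{-5}|X\cap W|$. By Lemma~\ref{lemma-check}(ii), we have $x_{d-1}\in A(x_d)$, so the pair $W,Y$ was used in the definition of $\Ww_d(x_d)$.
Lemma~\ref{lemma-sample}, applied to the set $X\cap W$, gives the required $W_d$.

It follows that $m^f/4\le|W_h|\le t^f/2^h\le m^f/8$, which is a contradiction.
\end{proof}

\section{Colorability}

We need a simple instance of the container method~\cite{kw,bms,st}. We include the proof, since the polynomial dependence on $\eta$ matters.

\begin{lemma}\label{lemma-cont}
Let $r\ge 1$ be a fixed integer and let $0<\eta\le 1/2$. Let $V$ be a set of size at most $t$, and let $\Bb\subseteq V^r$.
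There exists a family of at most $(t+1)^{\xi}$ subsets of $V$, where $\xi=O(\eta^{-r})$, such that
\begin{itemize}
\item every $Q\subseteq V$ with $Q^r\cap\Bb=\emptyset$ is contained in a member of the family, and
\item for every member $U$ and every $u\in U$, at most $\eta t^{r-1}$ tuples of $\Bb\cap U^r$ begin with $u$.
\end{itemize}
\end{lemma}
\begin{proof}
We define a suitable exponent $\xi_r(\eta)$ by induction on $r$. For $r=1$, the single set $V\setminus\Bb$ works, so we let $\xi_1(\eta)=0$.
Let $r\ge 2$, and fix an ordering of $V$. Given $Q$, start with $U=V$. As long as some $u\in U$ violates the second condition, take the first such $u$.
If $u\notin Q$, delete $u$ from $U$. If $u\in Q$, let $\Bb_u$ be the set of tuples in $U^{r-1}$ that belong to $\Bb$ when preceded by $u$. Then $Q^{r-1}\cap\Bb_u=\emptyset$.
Replace $U$ by a set $U'\supseteq Q$ from the family given by the induction hypothesis for $U$, $\Bb_u$, and $\eta/2$.

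In a step of the second kind, $\Bb_u$ has more than $\eta t^{r-1}$ tuples, and at most $\eta t^{r-1}/2$ of them lie within $U'$. Each element of $U$ occurs in at most $rt^{r-2}$ of the tuples,
so $|U\setminus U'|\ge\eta t/(2r)$. Hence there are at most $2r/\eta$ such steps. The final set $U$ contains $Q$ and satisfies the second condition.
It is determined by the sequence that records, for each step of the second kind, the element $u$ and the index of $U'$ in its family.
So we can take $\xi_r(\eta)=(2r/\eta)(1+\xi_{r-1}(\eta/2))$.
\end{proof}

Let $b$ be an integer such that for each node, the vertices born at it induce a $b$-colorable subgraph.

\begin{lemma}\label{lemma-color}
There exists an integer $j=k^{O(1)}$ with the following property. If there is an $(L,P)$-guard system and $(2k+1)(P+b)j\le m$, then $\chi(H)\le(2L+1)m$.
\end{lemma}
\begin{proof}
Call a set \emph{clean} if all its non-empty subsets of size at most $2f$ are popular. Apply Lemma~\ref{lemma-cont} with $r=2f$ and $\eta=k^{-7f}$, where $\Bb$ consists of the tuples whose entries form
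an unpopular set. We obtain $j=k^{O(1)}$ such that for every node $z$, there is a family of at most $2^j$ tight subsets of $\sigma(z)$, called \emph{containers}, such that each clean subset of $\sigma(z)$ lies in one of them.

For each node $x$, let $\Ii^+(x)$ consist of the sets of $\Ii(x)$ and of $b$ independent sets covering the vertices born at $x$.
We process $T$ from the root. At each node $z$, we first give each $I\in\Ii^+(z)$ a list $\Lambda(z,I)$ of at most $j$ colors, and then we color the vertices born at $z$.
The lists $\Lambda(x,I)$ with $x\in A(z)$ and $I\in\Ii^+(x)$ are said to be \emph{in use} at $z$. They contain at most $m$ colors in total. We maintain the following conditions.
\begin{itemize}
\item[(1)] The lists in use at any node are pairwise disjoint.
\item[(2)] For every list $\Lambda(x,I)$ and every clean set $Q\subseteq\sigma(x)$, some color of the list does not appear on $Q$.
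\end{itemize}

To color a vertex $v$ born at $z$, take the \emph{earliest} $x\in A(z)$ such that $v$ belongs to some $I\in\Ii^+(x)$. Such a node exists, since $z\in A(z)$.
By Lemma~\ref{lemma-structure}(iii), the neighbors of $v$ in $\sigma(x)$ form a clean set. Using (2), give $v$ a color of $\Lambda(x,I)$ that appears on none of them.

This coloring is proper. Indeed, let $u$ be a neighbor of $v$ with $\tau(u)\le z$. If $u$ is born before $x$, then $u\in\sigma(x)$ and we have avoided its color.
Otherwise, $\Lambda(x,I)$ is in use at $\tau(u)$ by Lemma~\ref{lemma-check}(ii). As $I$ is independent, $u$ takes its color from another list in use at $\tau(u)$, and (1) applies.

It remains to show that the lists can be chosen at a node $z$. We claim that \emph{fewer than $Lm$ colors appear on any tight subset of $\sigma(z)$}.
Otherwise, there is a tight set $U\subseteq\sigma(z)$ of $Lm$ vertices with pairwise distinct colors. It is spread, because at most $m$ colors are in use at any node.
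Hence there exist $x\in A(z)$ and $I\in\Ii(x)$ such that more than $m$ vertices of $U\cap I$ are born at nodes of $[x,z]$. Let $v$ be such a vertex. Since $x\in A(\tau(v))$, the color of $v$ comes from
a list $\Lambda(x',I')$ with $x'\le x$ and $x'\in A(\tau(v))$. Then $x'\in A(x)$, so this list is in use at $x$. Thus more than $m$ colors are in use at $x$, a contradiction.

The lists of the nodes of $A(z)\setminus\{z\}$ are in use at the parent of $z$, so they are pairwise disjoint. We choose the new lists one at a time.
Each time, at least $2Lm$ of our $(2L+1)m$ colors belong to no list chosen so far that is in use at $z$. Draw $j$ of these colors independently and uniformly at random.
By the claim, the probability that all of them appear on a given container is less than $2^{-j}$. So there is a choice for which this happens for no container, and (1) and (2) are maintained.
\end{proof}

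\begin{proof}[Proof of Theorem~\ref{thm-main}]
Buci\'c, Fox, and Sudakov~\cite{bfs}, extending a result of Dvo\v{r}\'ak and Yepremyan~\cite{dy}, proved that for every $f$ there is $\delta>0$ such that each $n$-vertex $K_f$-free graph with no $K_t$ minor has an
independent set of size $\Omega(n/t^{1-\delta})$. The graph $G$ is $K_f$-free, and the bags of $H$ have size $t^{O(1)}$. Repeatedly removing such independent sets, we see that we can take
$b=O(t^{1-\delta}\log t)$. The inequality required in Lemma~\ref{lemma-color} holds whenever $k^{c}(P+b)\le t$, for a suitable constant $c$. Let $\gamma>0$ be sufficiently small in terms of $F$.

For (b), let $k=\lfloor t^\gamma\rfloor$ and use Lemma~\ref{lemma-guard7}. Then $P=k$, the inequality holds, and $\chi(H)\le 13m=O(t^{1-\gamma})$.

For (a), let $k=\lfloor\exp(\gamma\sqrt{\log t})\rfloor$ and use Lemma~\ref{lemma-guard5}. Then $k^c=t^{o(1)}$ and $P=k^{O(\log k)}=t^{O(\gamma^2)}\le t^{1/2}$.
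The inequality again holds, and $\chi(H)=O(t\log k/k)$.

In both cases, we color the four subgraphs from Lemma~\ref{lemma-structure} using disjoint sets of colors.
\end{proof}

\section{Long cycles}

The colorings in this section and the next need not be proper, unless we say so. A \emph{monochromatic component} is a component of the subgraph induced by one color class.
Graphs of tree-width $p$ are known to have colorings with $p^{O(1)}$ colors whose monochromatic components lie in balls of bounded radius~\cite{cf}.
We need far fewer colors, and the main step is the following lemma. Its last part uses the color reduction idea of Cole and Vishkin~\cite{cv}.

\begin{lemma}\label{lemma-near}
Let $(T,\beta)$ be a tree decomposition of a graph $H$ with bags of size at most $p$. There is a coloring of $H$ with at most $2\log_2(p+1)+3$ colors, and a node $z(v)$ for each vertex $v$,
such that $v$ is at distance at most $6$ from $\beta(z(v))$, and $z(u)=z(v)$ whenever $u$ and $v$ are adjacent and have the same color.
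\end{lemma}
\begin{proof}
We can assume that the root has an empty bag. For $x<z$, let $S(x,z)$ be the set of vertices of $\beta(z)$ at distance at most $3$ from $\beta(x)$.
If $x\le x'<z$, then $S(x,z)\subseteq S(x',z)$. We label the nodes from the root, which gets the label $0$. For any other node $z$ and $i\ge 0$, let $\pi_i(z)$ be the latest node before $z$ with label at most $i$.
The label of $z$ is the smallest $i\ge 1$ such that $|S(\pi_i(z),z)|<i$. It is at most $p+1$. If $z$ has label $i$, then $|S(\pi_{i-1}(z),z)|\ge i-1\ge|S(\pi_i(z),z)|$, and therefore
\begin{equation}\label{eq-label}
S(\pi_i(z),z)=S(\pi_{i-1}(z),z).
\end{equation}

For a vertex $v$, the nodes whose bags are at distance at most $r$ from $v$ form a subtree. Let $a_r(v)$ be its earliest node; in particular, $a_0(v)=\tau(v)$.
If $uv$ is an edge, then $a_{r+1}(u)\le a_r(v)$. Consider the nested intervals
\[
J(v)=[a_2(v),a_1(v)],\qquad J'(v)=[a_3(v),a_0(v)],\qquad J''(v)=[a_6(v),a_0(v)].
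\]
Let $\mu(v)$ and $\nu(v)$ be the smallest labels in $J(v)$ and $J''(v)$, respectively. For an edge $uv$, the intervals $J''(u)$ and $J''(v)$ lie on a common path from the root,
$J(u)$ meets $J(v)$, and $J(u)\subseteq J'(v)$. In particular, $\nu(v)\le\mu(u)$, and symmetrically $\nu(u)\le\mu(v)$.
We will choose $z(v)\in J''(v)$, which ensures the bound on the distance.

Suppose first that $\mu(v)=\nu(v)=i$. We claim that the label $i$ occurs only once in $J'(v)$. Otherwise, let $x<z$ be two consecutive occurrences, so that $i\ge 1$ and $x=\pi_i(z)$.
A path of length at most $3$ from $v$ to $\beta(x)$ meets $\beta(z)$ in a vertex of $S(x,z)$. By~\eqref{eq-label}, $v$ is at distance at most $6$ from $\beta(\pi_{i-1}(z))$.
Then $J''(v)$ contains a label smaller than $i$, a contradiction. Let $z(v)$ be the node of $J(v)$ with label $i$, and give all such vertices $v$ one color.
If two of them, $u$ and $v$, are adjacent, then $\mu(u)=\mu(v)$ and $z(u)\in J'(v)$, so $z(u)=z(v)$.

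Now suppose that $\nu(v)<\mu(v)$. Let $q(v)$ be the integer in $(\nu(v),\mu(v)]$ that is divisible by the largest power of two, say $2^e$.
Labels smaller than $q(v)$ occur in $J''(v)$ but not in $J(v)$. If one occurs in $J''(v)$ before $J(v)$, let $z(v)$ be the latest such node and give $v$ the color $(e,-)$.
Otherwise, let $z(v)$ be the earliest node of $J''(v)$ with such a label and give $v$ the color $(e,+)$.

Suppose that adjacent vertices $u$ and $v$ both have the color $(e,-)$, or both have the color $(e,+)$. The union of $(\nu(u),\mu(u)]$ and $(\nu(v),\mu(v)]$ is an interval that contains no multiple of $2^{e+1}$.
So it contains only one multiple of $2^e$, and $q(u)=q(v)$. The set $J(u)\cup J(v)$ is an interval of $T$ with no label smaller than $q(v)$.
Both $z(u)$ and $z(v)$ are the nearest node with such a label on the same side of it, along a common path from the root. Hence $z(u)=z(v)$.
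\end{proof}

We combine this with two known facts, whose short proofs we recall. The first is the ball-growing argument of Awerbuch and Peleg~\cite{ap}.

\begin{lemma}\label{lemma-ap}
Let $s\ge 1$ be an integer and let $\Delta>0$. Any set of at most $p$ vertices of a graph can be partitioned into clusters, each contained in a ball of radius $(s-1)\Delta$,
and the clusters can be colored with at most $sp^{1/s}$ colors so that distinct clusters of the same color are at distance greater than $\Delta$.
\end{lemma}
\begin{proof}
We construct one color class at a time. Suppose that $n$ vertices remain uncolored, and declare them all available. Take an available vertex, and let $B_i$ be the set of available vertices at distance at most $i\Delta$ from it.
Some $i\le s-1$ satisfies $|B_{i+1}|\le n^{1/s}|B_i|$. Make $B_i$ a cluster, declare $B_{i+1}$ unavailable, and repeat until no vertex is available.
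At least $n^{1-1/s}$ vertices get the color. By concavity, $n^{1/s}$ decreases by at least $1/s$.
\end{proof}

The second is due to Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{efrs}.

\begin{lemma}\label{lemma-ball}
If a graph has no cycle of length $\ell$, then every ball of radius at most $(\ell-1)/2$ induces a subgraph of chromatic number at most $2\ell$.
\end{lemma}
\begin{proof}
Take a breadth-first search tree of the ball, and order each layer by a depth-first traversal of this tree. Suppose that a layer contains an increasing path with $\ell-2$ edges.
Choose an edge of this path whose ends have the largest distance $2h$ in the tree; then $2\le 2h\le\ell-1$. A subpath with $\ell-2h$ edges that contains this edge also has its ends at distance $2h$ in the tree.
This gives a cycle of length $\ell$. So no such path exists, and we can color each layer properly by the length of the longest increasing path ending at a vertex. We use separate colors for even and odd layers.
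\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-long}]
By Lemma~\ref{lemma-two}, it suffices to consider a graph $H$ with no cycle of length $\ell$ that has a tree decomposition with bags of size at most $p=t^{O(1)}$.
If $\ell<26$, the bound $\chi(H)\le p$ is enough. Otherwise, let $s=\lfloor\ell/26\rfloor$. Apply Lemma~\ref{lemma-near} to $H$, and apply Lemma~\ref{lemma-ap} with $\Delta=13$ to each bag.
For each vertex $v$, choose $w(v)\in\beta(z(v))$ at distance at most $6$ from $v$. Color $v$ by the pair consisting of its color from Lemma~\ref{lemma-near} and the color of the cluster of $\beta(z(v))$ that contains $w(v)$.

If adjacent vertices $u$ and $v$ get the same pair, then $z(u)=z(v)$. Moreover, $w(u)$ and $w(v)$ are at distance at most $13$, so they lie in the same cluster.
Hence each monochromatic component lies in a ball of radius $13(s-1)+6\le(\ell-1)/2$. By Lemma~\ref{lemma-ball},
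\[
\chi(H)\le 2\ell\cdot sp^{1/s}\cdot(2\log_2(p+1)+3)=O(t^{c/\ell})
\]
for an absolute constant $c$.
\end{proof}

\section{Large girth}

We return to the hierarchy of regions. That a bounded number of colors gives monochromatic components of bounded size in this setting is due to Liu and Wood; see~\cite{lw}.
We need to control the size.

\begin{proof}[Proof of Theorem~\ref{thm-girth}]
The lower bound holds because graphs with $t+1$ vertices have tree-width at most $t$. For the upper bound, let $H$ have girth at least $g$ and a tree decomposition with bags of size at most $p=t+1$.
Since $H$ has no $4$-cycle, each region $C$ has at most $\binom{2p}{2}$ vertices with two or more neighbors in $N(C)$. For each of them, put into $Z$ a node whose bag contains it.
In the resulting hierarchy, all cores have size $O(p^3)$.

A vertex $v\in D(C)$ lies outside $D(C^-)$, so it has at most one neighbor in $N(C^-)$. By~\eqref{eq-parent}, it has at most one neighbor that is two or more generations earlier.
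Color the vertices by generations, using two colors for the even generations and two other colors for the odd ones, and avoiding the color of this neighbor. Each monochromatic component then lies in a single core.

For every set of $n$ vertices of $H$, there is a bag whose removal splits the subgraph induced by the set into components with at most $n/2$ vertices.
Give the removed vertices one color and recurse on the components. In this way, we color each core with $O(\log p)$ colors so that each monochromatic component lies in a bag.
The product of the two colorings has $O(\log t)$ colors, and its monochromatic components have at most $t+1$ vertices. Each of them can be properly colored with $\chi_g(t+1)$ colors.
\end{proof}

\end{document}
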